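\documentclass[prd,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bmu}{\bar\mu}
\begin{document}

\title{Classification of Singly Rotating, Biaxisymmetric Black Holes\\
in Five-dimensional Asymptotically Flat Vacuum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotically flat stationary solutions of the five-dimensional vacuum
Einstein equations with two axial symmetries, rotation in one plane and any
finite number of nondegenerate horizons are classified. Every finite axis
segment of the rotation is shown to carry a strut at least as strong as that
of the static solution with the same rods. All solutions without such a segment
are constructed algebraically, and are proved to be smooth up to conical
singularities and free of closed timelike curves. The regular solutions are
systems of concentric coplanar black rings, with or without a central spherical
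black hole, which obey explicit balance equations. They exist for every number
of rings.
\end{abstract}
\maketitle

\section{Introduction}

Since the discovery of the black ring by Emparan and Reall \cite{ER}, it has
been known that the Myers-Perry solution \cite{MP} is not the only stationary
vacuum black hole in five dimensions. Mishima and Iguchi \cite{MI} proposed to
explore the solutions with one plane of rotation systematically, by solitonic
methods. They obtained a ring which rotates on its $S^2$ (see also \cite{Fig})
and found that it needs a strut. Solitonic methods later gave the black Saturn
\cite{EF} and the di-ring \cite{IM,EK} in the same class, as well as doubly
spinning rings and Saturns \cite{PS,Armas}. Smoothness and causality of the
singly spinning Saturn were proved in \cite{CES,Sz}. Systems with more rings
were anticipated in \cite{IM,EEF}, but we know of no proof that they can be
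regular, or that nothing else occurs in this class.

Several results hold for arbitrary rod structures. A solution is determined by
its rods and horizon angular momenta \cite{HY}. Under a compatibility
condition it exists away from the axes \cite{KWY}. Its values on the axes and
horizons \cite{LT} and its monodromy matrix \cite{ST} are rational functions of
constrained parameters. These works leave open which data give a smooth and
balanced spacetime. In four dimensions, Han, Khuri, Weinstein and Xiong
\cite{HKWX} have recently proved that every finite axis rod carries a strut.
The black ring shows that the answer must be different in five dimensions.

In this article we answer the question for the whole class considered in
\cite{MI}, with any finite number of nondegenerate horizons. We use the
differential inequality of \cite{HKWX} to obtain a sharp comparison with the
static solution, which excludes all but two series of rod structures. For
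these two series we construct the general solution and prove its global
regularity.

\section{Basic equations}

We study five-dimensional asymptotically flat vacuum spacetimes with commuting
Killing vectors $\partial_t,\partial_\phi,\partial_\psi$, where both angles
have period $2\pi$. As in \cite{MI}, rotation in one plane means that
$\partial_\psi$ is orthogonal to the other two. The Weyl-Papapetrou form is
\begin{align}
ds^2&=G_{AB}dx^Adx^B+e^{2T}d\psi^2+e^{2\gamma-2U-T}(d\rho^2+dz^2),
 \qquad x^A=(t,\phi),\nonumber\\
G_{AB}dx^Adx^B&=e^{-T}\left[-e^{2U}dt^2+\rho^2e^{-2U}(d\phi-\omega\,dt)^2\right].
\label{metric}
\end{align}
Let $\nabla$ refer to flat $\mathbb R^3$ with cylindrical coordinates $\rho,z$.
Put $\partial=\partial_\rho-i\partial_z$ and
$W=\frac12\rho e^{-2U}\partial\omega$. The Einstein equations are
\begin{gather}
\nabla\cdot(G^{-1}\nabla G)=0,\label{chiral}\\
\gamma=\alpha+\gamma_T,\qquad
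\partial\alpha=\rho\left[(\partial U)^2-W^2\right],\qquad
\partial\gamma_T=\tfrac34\rho\,(\partial T)^2.\label{gamma}
\end{gather}
Equation (\ref{chiral}) makes (\ref{gamma}) integrable. In components it reads
\begin{equation}
\nabla^2T=0,\qquad \nabla^2U=2|W|^2,\qquad
\nabla\cdot(\rho^2e^{-4U}\nabla\omega)=0.\label{comp}
\end{equation}

The line $\rho=0$ consists of finitely many rods, on each of which one Killing
direction degenerates \cite{Weyl,Har}. Since $\partial_\psi$ is orthogonal to
the other Killing vectors, a rod is a horizon, a $\phi$-rod
($\partial_\phi=0$) or a $\psi$-rod ($\partial_\psi=0$). Adjacent rods have
different types. The upper semi-infinite rod is a $\phi$-rod and the lower one
is a $\psi$-rod. Define
\[
\mu_c=\sqrt{\rho^2+(z-c)^2}-(z-c),\qquad \bmu_c=\rho^2/\mu_c .
\]
A rod $[b,a]$ has the potential $\frac12\ln(\mu_b/\mu_a)$, and $(-\infty,a]$
has $\frac12\ln\bmu_a$. Let $V_h$ and $V_\psi$ be the sums of these potentials
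over the horizons and over the $\psi$-rods. The static solution with the given
rods has $T=V_\psi$, $U=U_0:=V_h+\frac12V_\psi$ and $\omega=0$. We denote its
$\alpha,\gamma$ by $\alpha_0,\gamma_0$. The constants in (\ref{gamma}) are
always fixed by $\alpha=\gamma_T=0$ on the upper rod.

A function is \emph{smooth up to the boundary} if it is smooth in $(\rho^2,z)$
away from the rod ends, and in $(\mu_c,\bmu_c)$ near each end $c$. We call a
solution \emph{admissible} if
\begin{itemize}
\item[(a1)] $T=V_\psi$;
\item[(a2)] $U-U_0$ and $\omega$ are smooth up to the boundary, and $\omega$ is
constant on each horizon;
\item[(a3)] $U-U_0=O(R^{-1})$ and $\omega=O(R^{-2})$ at large distance $R$ in
the $(\rho,z)$ plane, with gradients one order smaller.
\end{itemize}
These are the standard boundary conditions \cite{Har,HY,LT}. They express
asymptotic flatness, spacelike rotation orbits, and smoothness of the axes and
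nondegenerate horizons apart from conical singularities. In particular (a1) is
forced, because $T-V_\psi$ is harmonic, bounded and decaying.

No separate condition on $\gamma$ is needed. By (\ref{gamma}),
$\gamma-\gamma_0$ is smooth on the open rods and tends to zero at infinity.
Differentiating (\ref{gamma}) and using (\ref{comp}) gives
\begin{equation}
\nabla_2^2\alpha=-|\nabla U|^2+3|W|^2,\qquad
\nabla_2^2:=\partial_\rho^2+\partial_z^2.\label{lap}
\end{equation}
Near a rod end use the conformal coordinates $x=\sqrt{\bmu_c}$,
$y=\sqrt{\mu_c}$, and extend evenly in both. Then $\gamma-\gamma_0$ has a
bounded gradient by (\ref{gamma}) and a smooth Laplacian by (\ref{lap}), so it
is smooth there too.

The periods that would remove the conical singularity on a $\phi$-rod and on a
$\psi$-rod are
\[
\Delta\phi=2\pi e^{\gamma}\big|_{\rho=0},\qquad
\Delta\psi=2\pi\lim_{\rho\to0}\rho\, e^{\gamma-U-3T/2}.
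\]
Like the surface gravities, they are constant along each rod. They equal $2\pi$
on the semi-infinite rods. An admissible solution is \emph{regular} if they all
equal $2\pi$.

Put $X=\rho^2e^{-2U}$, and define the twist potential by
$(\partial_\rho Y,\partial_zY)=\rho^{-1}X^2(\partial_z\omega,-\partial_\rho\omega)$.
It is constant on axis rods, and a horizon $[b,a]$ has angular momentum
$\frac\pi4[Y(a)-Y(b)]$. \emph{An admissible solution is determined by its rods
and horizon angular momenta} \cite{HY}. We recall why conical singularities do
not affect this. For two such solutions we can take $Y=Y'$ on all axis rods.
Mazur's function $[(X-X')^2+(Y-Y')^2]/(XX')$ is subharmonic for $\rho>0$
\cite{Mazur}. Integrating $dY$ and $dY'$ from the nearest axis rod and using
(a2) and (a3) shows that it is bounded and tends to zero at infinity. A line
is removable for bounded subharmonic functions, so it vanishes.

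We shall prove the following three statements.
\begin{itemize}
\item[(A)] On every finite $\phi$-rod of an admissible solution,
$\Delta\phi\le\Delta\phi_{\rm static}<2\pi$. Equality holds only for the static
solution. Thus a regular solution has no finite $\phi$-rod.
\item[(B)] For every rod structure without finite $\phi$-rods and all values of
the horizon angular momenta there is exactly one admissible solution. It is
given by Eqs.~(\ref{seed})--(\ref{G}).
\item[(C)] This solution is regular if and only if the algebraic equations
(\ref{balance}) hold. They can be solved for every number of rings and every
choice of their senses of rotation, with or without a central black hole.
\end{itemize}

\section{Generation of the solutions}

A rod structure without finite $\phi$-rods consists of the $\phi$-rod $z>z_0$,
horizons $[b_i,a_i]$ of lengths $\ell_i=a_i-b_i$ with
\[
z_0\ge a_1>b_1>a_2>\dots>a_N>b_N,
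\]
and the $\psi$-rods $I_1=(a_1,z_0)$ and $I_{i+1}=(a_{i+1},b_i)$, where
$a_{N+1}=-\infty$. If $a_1<z_0$, all horizons are rings. If $a_1=z_0$, which we
call the Saturn case, $I_1$ is absent and the first horizon is a sphere. For
$N=0$ uniqueness gives Minkowski spacetime, so let $N\ge1$.

As a seed we take a rational matrix $M(k)$, which will be the value of $G$ on
the outermost axis. Set
\[
D(k)=\prod_i(k-a_i),\qquad E(k)=\prod_i(k-b_i),\qquad P(k)=2(z_0-k)D(k)E(k).
\]
Then $P>0$ exactly on the $\psi$-rods. Choose $N$ real points $(p_i,q_i)$ with
$q_i^2=P(p_i)$ and $p_i\in\overline{I_{i+1}}$. These choices form a manifold
$(S^1)^{N-1}\times\mathbb R$. Let $A=\prod_i(k-p_i)$, let $B$ be the polynomial
of degree less than $N$ with $B(p_i)=q_i$, and let $C=(B^2-P)/A$. These are
Jacobi's polynomials for a divisor on a hyperelliptic curve \cite{Mum}. The
seed is
\begin{equation}
M(k)=\frac1{D}\begin{pmatrix}-A&B\\ B&-C\end{pmatrix},\qquad
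\det M=\frac{2(k-z_0)E}{D}.\label{seed}
\end{equation}
The signs of $\det M$ and $A/D$ show that $M$ is positive definite on each
$(b_i,a_i)$ and negative definite for $k>z_0$. At each zero of $P$ the
polynomial matrix $DM$ has rank one, because either the zero is simple, or it
is $z_0$ and $A(z_0)\ne0$. For large $k$,
\[
M=\diag\big(-1,2(z_0-k)\big)\hat M,\quad \hat M=1+O(k^{-1}),\quad
M_{t\phi}=\frac jk+O(k^{-2}),\quad j:=\sum_i\frac{q_i}{A'(p_i)}.
\]

To obtain $G$ we use the factorization method of \cite{Ward,BM}, which here
reduces to linear algebra. For $\rho>0$ substitute
\[
k=z+\frac12\Big(s-\frac{\rho^2}s\Big),\qquad\text{so that}\qquad
k-c=\frac{(s-\mu_c)(s+\bmu_c)}{2s}.
\]
Let $\Pi(s)=\prod_c(s-\mu_c)$ and $\bar\Pi(s)=\prod_c(s+\bmu_c)$, where $c$
runs over the $2N+1$ zeros of $P$ with multiplicity. We seek a $2\times2$
polynomial matrix $Q(s)$, whose rows have degrees at most $N+1$ and $N$, such
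that
\begin{equation}
Q(0)=1,\qquad (DM)(k(s))\,Q(s)\ \text{ is divisible by }\ \Pi(s).\label{lin}
\end{equation}
Divisibility is meant for Laurent polynomials. A simple zero of $\Pi$ imposes
one condition on each column. A double zero imposes two, since $A\neq0$ there
and $B\,(-A,B)+A\,(B,-C)=(0,P)$. Thus each column has $2N+1$ unknown
coefficients and obeys $2N+1$ linear equations. Let $Q_{\rm top}$ consist of
the coefficients of $s^{N+1}$ in the first row and of $s^N$ in the second. The
solution is
\begin{equation}
G=(-1)^N\mu_{z_0}\mu_{b_1}\cdots\mu_{b_N}\,Q_{\rm top},\qquad T=V_\psi,
\label{G}
\end{equation}
with $\gamma$ given by the quadrature (\ref{gamma}).

To analyze it, put
\[
F=\frac{Q}{(1-s/\mu_{z_0})\prod_i(1-s/\mu_{b_i})},\qquad H=MF.
\]
Then $F$ has no poles in ${\rm Re}\,s\le0$, and $H$ has none in
${\rm Re}\,s>0$ or at infinity. Also $F(0)=1$ and $H(\infty)=G$. The map
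$s\mapsto-\rho^2/s$ preserves $k$ and exchanges the half planes. Hence, for any
two columns $f_1,f_2$ with these regularity properties, Liouville's theorem
gives
\begin{equation}
f_1(-\rho^2/s)^TM(k)f_2(s)=f_1(0)^T(Mf_2)(\infty)=(Mf_1)(\infty)^Tf_2(0).
\label{pair}
\end{equation}

The main point of the construction is that \emph{the system (\ref{lin}) is
nonsingular at every point with $\rho>0$}. To show this, let $s\,(f,g)^T$ be a
real solution of the homogeneous system, so $\deg f\le N$ and $\deg g\le N-1$.
Then $r=s^N(Bg-Af)/\Pi$ is a polynomial of degree at most $N-1$. Since
$P=-\Pi\bar\Pi/(4^Ns^{2N+1})$, we have
\begin{equation}
Z(s):=4^Ns\,\Pi\,r^2+\bar\Pi\,g^2
=4^Ns^{2N+1}A\;\frac{Af^2-2Bfg+Cg^2}{\Pi}.\label{Z}
\end{equation}
The degree of $Z$ is at most $4N$. We count its zeros on the Riemann sphere,
using $Z/s^{4N}$ near infinity.

The last fraction in (\ref{Z}) is a Laurent polynomial by (\ref{lin}), so $Z$
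vanishes wherever $k(s)=p_i$. The preimages of
$\overline{I_2},\dots,\overline{I_{N+1}}$ under $k(s)$ give $2N$ disjoint closed
intervals, among them $[0,\mu_{b_N}]$ and $[-\infty,-\bmu_{b_N}]$. Each contains
a zero of $Z$. On each interval, one of the two terms defining $Z$ is
nonpositive and vanishes at both ends, and the other is a square times a
positive function. Hence $Z\ge0$ at both ends, and if $Z$ has a simple zero at
an end, it is negative just inside. So no interval can contain only one simple
zero. This gives $4N$ real zeros, counted with multiplicity.

In addition, $s=\pm i\rho$ are the fixed points of $s\mapsto-\rho^2/s$. Our
column vanishes at $s=0$, so (\ref{pair}) gives $Af^2-2Bfg+Cg^2=0$ at these two
points. Thus $Z$ has at least $4N+2$ zeros and vanishes identically. The orders
of its two terms at $s=0$ would have opposite parity unless $r=g=0$. Then
$f=0$ as well, which proves the claim.

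It follows that $G$ is real analytic for $\rho>0$. It is symmetric by
(\ref{pair}). Liouville's theorem, applied to $\det H=\det M\det F$, gives
\[
\det F=\frac1{1-s/\mu_{z_0}}\prod_i\frac{1-s/\mu_{a_i}}{1-s/\mu_{b_i}},\qquad
\det G=-\mu_{z_0}\prod_i\frac{\mu_{b_i}}{\mu_{a_i}}=-\rho^2e^{-2T}.
\]
So $F$ and $H$ are invertible in their half planes. The field equation now
follows in the usual way. The operators
$\mathcal D_1=s\partial_\rho+\rho\partial_z$ and
$\mathcal D_2=\rho\partial_\rho-s\partial_z+2s\partial_s$ annihilate $k$.
Therefore $F^{-1}\mathcal D_aF=H^{-1}\mathcal D_aH$ is entire in $s$, vanishes
at $s=0$ and grows at most linearly. It equals $sG^{-1}\partial_\rho G$ for
$a=1$ and $-sG^{-1}\partial_zG$ for $a=2$. At first order in $s$ we obtain
\begin{equation}
\partial_zK=\rho\,G^{-1}\partial_\rho G,\qquad
\partial_\rho K=-\rho\,G^{-1}\partial_zG,\qquad
K:=\rho^2\partial_sF|_{s=0}.\label{K}
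\end{equation}
This implies (\ref{chiral}), and shows that $Y=-K^t{}_\phi$ up to a constant.

To reach the inner axes we transport the seed across the horizons. (Related
transfer matrices appear in \cite{LT,ST}.) Start with $M_{N+1}=M$. Write the
polar part of $M_{i+1}$ at $a_i$ as $v_iv_i^T/(a_i-k)$, and let $w_i$ span the
kernel of $M_{i+1}(b_i)$. If $v_i\cdot w_i\ne0$, define
\begin{equation}
M_i=S_i^TM_{i+1}S_i,\qquad
S_i=1-\frac{\ell_i}{k-b_i}\frac{w_iv_i^T}{v_i\cdot w_i},\qquad
\det S_i=\frac{k-a_i}{k-b_i}.\label{chain}
\end{equation}
Note that $S_iw_i=(\det S_i)w_i$. The matrix $L_i:=M_{i+1}S_i$ is regular at
$a_i$ and $b_i$. It is invertible there, except at $a_1$ in the Saturn case.
All $M_i$ have the same definiteness on the horizons and the $\phi$-rod as $M$.

Our parameter space $\mathcal P$ is the open set of data $(p_i,q_i)$ for which
all $v_i\cdot w_i\ne0$. It contains the static point $p_i=b_i$, where all
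matrices are diagonal.

\emph{The condition for $i=1$ follows from the others.} In fact, suppose that
$v_1\cdot w_1=0$, and put $u=S_N\cdots S_2w_1$. Then $Mu$ has no poles and
vanishes at $b_1$. Its components grow at most like $1$ and $k$, so it is a
nonzero multiple of $(0,k-b_1)^T$. Hence $u^\phi$ is a nonzero multiple of
$A(k-b_1)/[(k-z_0)E]$. This has a pole at $z_0$, whereas $u$ has none.

\section{Results and Discussion}

We first show that each point of $\mathcal P$ gives an admissible solution. We
use the stability of Birkhoff factorization (\cite{Loop}, Chap.~8). Suppose
that a matrix function on a circle has the form $\Lambda=H_*F_*^{-1}$, where
$F_*$ is holomorphic and invertible inside, $H_*$ is so outside, and
$H_*(\infty)=1$. Then every nearby $\Lambda$ has this form, and the factors
depend analytically on $\Lambda$. By Liouville's theorem, any pair with
$\tilde H=\Lambda\tilde F$, where $\tilde F$ is holomorphic inside and
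$\tilde H$ outside, equals $(F_*,H_*)$ times a constant matrix.

\medskip\noindent\emph{Asymptotic flatness.}
Write $\mu=\mu_{z_0}$, $\bmu=\bmu_{z_0}$, $R=(\mu+\bmu)/2$ and
$s=-\bmu+R\zeta$. For large $R$, the circle $|\zeta|=1$ encloses all the points
$-\bmu_c$ and none of the $\mu_c$. With $\delta=\diag(1,1/(\zeta-2))$, the
matrices
\[
\tilde F=\delta^{-1}F,\qquad
\tilde H=-\diag\Big(1,\frac{s}{R(s+\bmu)}\Big)H
\]
are holomorphic inside and outside, respectively. They are related by
$\Lambda=\delta^{-1}\hat M\delta$. Since
\[
\frac1{k-z_0}=\frac{2(\zeta-\bmu/R)}{R\,\zeta(\zeta-2)},
\]
$\Lambda=1+O(1/R)$ is analytic in $1/R$ and $\bmu/R\in[0,2]$, and equals $1$ at
$s=0$. Let $\Xi$ be the value at $s=0$ of $F_*$ or $H_*$, whichever is defined.
The two values agree when this point is near the circle. The normalization
$F(0)=1$ gives
\[
G=\diag(1,R)\;\Xi^{-1}\,\diag(-1,\mu/R).
\]
To first order in $1/R$, $H_*-1$ is the principal part of $\Lambda$ at
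$\zeta=0$. This yields $\Xi^t{}_\phi=j/(2R)+O(R^{-2})$. Hence
\begin{equation}
G_{\phi\phi}=\mu\,[1+O(R^{-1})],\qquad \omega=\frac{j}{2R^2}+O(R^{-3}),
\label{asym}
\end{equation}
and these expansions can be differentiated. Because
$e^{-2(U-U_0)}=G_{\phi\phi}/\mu$, condition (a3) holds. Also
$G\partial_\phi=0$ on the far part of the upper rod. Integrating $dY$ along a
large arc gives the total angular momentum,
\begin{equation}
\sum_iJ_i=\frac\pi2\,j.\label{Jtot}
\end{equation}

\medskip\noindent\emph{Axes and horizons.}
The matrix $G$ is smooth up to the boundary. To see this, start from
$F_{N+1}=F$, $H_{N+1}=H$ and define
\[
F_i=S_i^{-1}F_{i+1}=L_i^{-1}H_{i+1},\qquad
H_i=S_i^TH_{i+1}=L_i^TF_{i+1}.
\]
Then $H_i=M_iF_i$, $F_i(0)=1$ and $H_i(\infty)=G$. By induction, $F_i$ can have
poles only at $\mu_c$ for rod ends $c$ above $I_i$, and at $-\bmu_c$ for $c$
below. The poles of $H_i$ lie at the remaining points $\mu_c,-\bmu_c$ and at
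$s=0$. (The Saturn case with $i=1$ is treated in item 3.) Near a given boundary
point we use a small fixed circle $|s|=\epsilon$. On it, $k(s)$ is analytic in
$(\rho^2,z)$ and in $(\mu_c,\bmu_c)$. We write $F_i=\delta\tilde F$, where
$\delta$ absorbs the poles inside the circle. Then
$G=F_*(0)^{-1}\delta(0)^{-1}$, and it suffices to factorize $\Lambda$ at the
boundary point itself, where $k=z+s/2$. There are four cases.

1. \emph{A point of $I_i$.} Here $\delta=1$, and $\Lambda=M_i(z+s/2)$ is
holomorphic and invertible inside. So $G$ is analytic, and $G=M_i(z)$ on $I_i$.
Moreover $\partial_sF_i(0)$ stays bounded. From $F=S_N\cdots S_iF_i$ and
$1/k=-2s/\rho^2+O(s^2)$ we find
$K=2\sum_{m\ge i}\ell_mw_mv_m^T/(v_m\cdot w_m)$ on $I_i$. Thus each ring has
\begin{equation}
J_i=-\frac\pi2\,\ell_i\,\frac{w_i^t\,v_{i\phi}}{v_i\cdot w_i}.\label{Ji}
\end{equation}

2. \emph{An end $c$ of $I_i$.} Here $M_i$ is regular and $\det M_i$ has a
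simple zero. Take a basis whose first vector $n$ spans $\ker M_i(c)$. The only
pole of $F_i=M_i^{-1}H_i$ inside the circle is simple and lies along $n$. It is
at $s_c=\mu_c$ for the upper end and at $s_c=-\bmu_c$ for the lower end. With
$\delta=\diag(1/(s-s_c),1)$, the limit $\Lambda=M_i(c+s/2)\,\diag(1/s,1)$ is
holomorphic and invertible inside. So $G$ is analytic in $(\mu_c,\bmu_c)$, it
equals $M_i(c)$ at the end, and to leading order
\begin{equation}
G(n,n)\simeq-\tfrac12s_c\,M_i'(c)(n,n),\qquad
\det G\simeq-\tfrac12s_c\,(\det M_i)'(c).\label{corner}
\end{equation}

3. \emph{The end $c=a_1=z_0$ in the Saturn case.} Now $\det L_1$ has a simple
zero at $c$. Let $n$ span $\ker L_1(c)$. It is independent of $w_1$, since
$L_1(c)w_1$ is a nonzero multiple of $v_1$. The matrix
$M_1=S_1^TL_1=L_1^TS_1$ annihilates both vectors at $c$, and its determinant
has a double zero. So $M_1=(k-c)\tilde M$ with $\tilde M(c)$ negative definite.
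Inside the circle, $F_1$ has a simple pole along $w_1$ at $-\bmu_c$ and one
along $n$ at $\mu_c$. In the basis $(w_1,n)$ take
$\delta=\diag(1/(s+\bmu_c),1/(s-\mu_c))$. The limit of $\Lambda$ is
$\frac12\tilde M(c+s/2)$. Hence $G$ is analytic, and
$G=[\frac12\tilde M(c)+o(1)]\,\diag(\bmu_c,-\mu_c)$.

4. \emph{An interior point of a horizon or of the $\phi$-rod.} Let $c$ be the
lower end of that rod, and take $M_i=(m_{ab})$ and $n$ from item 2 or 3, with
$n$ as the first basis vector. Again $\delta=\diag(1/(s-\mu_c),1)$. In both
situations $n^TH_i(-\bmu_c)=0$, so
$\tilde H=\diag(s/(s+\bmu_c),1)H_i$ is holomorphic outside. At $\rho=0$,
\[
\Lambda=\begin{pmatrix}m_{11}/(s+\bmu_c)&s\,m_{12}/(s+\bmu_c)\\
m_{12}/s&m_{22}\end{pmatrix}.
\]
Since $M_i(z)$ is definite, $m_{11}(z)\ne0$. Subtracting
$\bmu_cm_{12}(z)/(s\,m_{11}(z))$ times the first row from the second makes
$\Lambda$ holomorphic and invertible inside. This is the required
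factorization. So $G$ is analytic, and on the rod
\[
G=\diag\big(0,\;m_{22}-m_{12}^2/m_{11}\big).
\]

Thus $G$ has rank one and a constant kernel on each of these rods. On the
$i$th horizon it is positive semidefinite with kernel $w_i$. On the upper rod
it is negative semidefinite, and its kernel is $\partial_\phi$ by the
asymptotic analysis.

\medskip\noindent\emph{Absence of closed timelike curves.}
We claim that
\begin{equation}
G_{\phi\phi}\ge\mu_{z_0}\quad\text{everywhere}.\label{ctc}
\end{equation}
The local forms above show that $G_{\phi\phi}/\mu_{z_0}$ is smooth and positive
near infinity and near the closed $\phi$-rod. Let $\theta_-<\theta_+$ be the
angles from $\partial_t$ of the null lines which bound the timelike cone of $G$
in the $(t,\phi)$ plane. Choose them continuously, with $|\theta_\pm|<\pi/2$ at
the interior points of the region just mentioned. They extend continuously to
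the boundary wherever $G\neq0$.

In any constant basis in which they are finite, the slopes $\Omega_\pm$ of the
null lines satisfy
\[
\nabla^2\Omega_\pm=\frac{2|\nabla\Omega_\pm|^2}{\Omega_\pm-\Omega_\mp}.
\]
For $\Omega_\pm=\omega\pm e^{2U}/\rho$ this follows from (\ref{comp}). The
general case follows because (\ref{chiral}) is invariant under constant changes
of basis and under $G\to-G$. So $\theta_\pm$ obey the strong maximum principle.
This includes the open $\psi$-rods, where $G$ is smooth on $\mathbb R^3$ and
Lorentzian.

Suppose that $\theta_+\ge\pi/2$ somewhere off the closed $\phi$-rod. Then the
maximum of $\theta_+$ is attained on a horizon, along which $\theta_+$ is
constant. But next to an interior point of the horizon, the timelike cone is a
narrow cone with $w_i$ in its interior. So $\theta_+$ is larger there, a
contradiction. In the same way $\theta_->-\pi/2$.

Hence $G_{\phi\phi}/\mu_{z_0}$ is positive on the closed half plane, and (a2)
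follows. The function $U-U_0$ is bounded, subharmonic and decaying, so it is
nonpositive. This is (\ref{ctc}). The solution is therefore admissible. Since
$g^{tt}=-e^{T-2U}<0$, the coordinate $t$ is a time function, and the exterior
is stably causal.

\medskip\noindent\emph{Completeness.}
For fixed rods, \emph{the map $J=(J_1,\dots,J_N):\mathcal P\to\mathbb R^N$ is a
homeomorphism}. It is continuous by (\ref{Jtot}) and (\ref{Ji}). It is
injective, because $J$ determines the solution and hence $M=G|_{I_{N+1}}$. By
invariance of domain it is an open map. It remains to show that its image is
closed.

Take a sequence in $\mathcal P$ along which $J$ converges. In
$j=\sum_iq_i/A'(p_i)$ the first $N-1$ terms are bounded, and the last grows
like $|p_N|^{3/2}$. So $p_N$ is bounded by (\ref{Jtot}), and a subsequence of
the data converges. Suppose that the limit is not in $\mathcal P$, and let $i$
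be the largest index for which $v_i\cdot w_i=0$. We showed above that $i\ge2$,
so (\ref{Ji}) applies. By (\ref{ctc}) and item 2,
$M_{i+1}(b_i)_{\phi\phi}\ge2(z_0-b_i)$, and this persists in the limit. Hence
the limiting kernel has $w_i^t\ne0$. Then $v_i\cdot w_i=0$ and $v_i\neq0$ force
$v_{i\phi}\ne0$. So $J_i$ diverges, a contradiction. Together with uniqueness,
this proves (B).

\medskip\noindent\emph{Struts on finite $\phi$-rods.}
We now allow an arbitrary rod structure. The precise form of (A) is that, on
each finite $\phi$-rod $I$,
\begin{equation}
\frac{\Delta\phi}{2\pi}\le e^{\gamma_0}\big|_I=
\prod_{[b,a]<I<[b',a']}
\left[\frac{(b'-a)(a'-b)}{(a'-a)(b'-b)}\right]^{\nu}<1 .\label{strut}
\end{equation}
The product runs over pairs of horizons or $\psi$-rods, one below $I$ and one
above, with $b=-\infty$ understood as a limit. The exponent is $\nu=1$ for rods
of the same type and $\nu=\frac12$ otherwise.

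The static value is a standard computation. Let $U_0\simeq m(z)\ln\rho$ on the
boundary, so that $m=1,\frac12,0$ on horizons, $\psi$-rods and $\phi$-rods.
Integrate (\ref{gamma}) from $I$ to the upper rod. Only the cross term between
the sources below and above $I$ contributes, and
\[
\alpha_0|_I=-\iint_{z<I<z'}\frac{m(z)m(z')}{(z'-z)^2}\,dz\,dz'.
\]
Likewise $\gamma_T$ adds the weight $\frac34$ for each pair of $\psi$-rods.
This gives the product, in which each factor is less than one.

For the inequality, note that (\ref{gamma}) gives
$|\nabla\alpha|\ge\rho(|\nabla U|^2-|W|^2)$. With (\ref{lap}) we get
\[
\nabla_2^2\alpha+\rho^{-1}|\nabla\alpha|\ge2|W|^2 .
\]
This inequality, and the use below of a maximum of $U$ on the rod, are due to
\cite{HKWX}. The additional observation is that $\alpha_0$ and its positive
multiples make the left side vanish. Hence, for $0\le\varepsilon<1$,
\begin{equation}
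\Phi_\varepsilon:=\alpha-(1-\varepsilon)\alpha_0\qquad\text{satisfies}\qquad
\nabla_2^2\Phi_\varepsilon+\rho^{-1}|\nabla\Phi_\varepsilon|\ge2|W|^2\ge0.
\label{sub}
\end{equation}
So $\Phi_\varepsilon$ obeys the strong maximum principle in $\rho>0$. It is
constant on each $\phi$-rod.

\emph{If $\Phi_\varepsilon$ is not constant, its value on a finite $\phi$-rod
is not its supremum.} Suppose that it is, and call this value $\Phi_*$. Since
$U\to-\infty$ at both ends of the rod, $\partial_zU$ vanishes at some point
$z_*$ of it. On the line $z=z_*$, Eq.~(\ref{gamma}) gives
$\partial_\rho\alpha=O(\rho^3)$ and
$\partial_\rho\alpha_0\le\rho(\partial_\rho U_0)^2=O(\rho^3)$. Thus
\begin{equation}
\Phi_\varepsilon(\rho,z_*)\ge\Phi_*-O(\rho^4).\label{quartic}
\end{equation}
Let $d$ be the distance from $(1,z_*)$ in the metric $(d\rho^2+dz^2)/\rho^2$,
and put $h=-\ln(1-e^{-2d})$. Then $h''+h'\coth d=|h'|$, that is,
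$\nabla_2^2h=\rho^{-1}|\nabla h|$. So for $\eta>0$ the function
$\Psi=\Phi_\varepsilon+\eta h$ satisfies
$\nabla_2^2\Psi+\rho^{-1}|\nabla\Psi|\ge0$ in $d>1$. On the circle $d=1$ we
have $\Phi_\varepsilon<\Phi_*$, so $\Psi\le\Phi_*$ there for small $\eta$.
Since $h\to0$ as $d\to\infty$, the maximum principle gives $\Psi\le\Phi_*$ for
all $d\ge1$. On $z=z_*$ and for small $\rho$ we have
$h=-\ln(1-\rho^2)\ge\rho^2$. Thus
$\Phi_\varepsilon\le\Phi_*-\eta\rho^2$ there, which contradicts
(\ref{quartic}).

Next we examine the rest of the boundary. On open rods,
$\alpha_0=m^2\ln\rho+O(1)$. Near an end with $m=m_-$ below and $m=m_+$ above,
Eq.~(\ref{gamma}) gives
\[
\alpha_0=m_-^2\ln x+m_+^2\ln y-\tfrac12(m_--m_+)^2\ln(x^2+y^2)
+\text{continuous}.
\]
The same formula holds at infinity, with $(m_-,m_+)=(\frac12,0)$ and a
remainder tending to zero. Now $\Phi_\varepsilon=\Phi_0+\varepsilon\alpha_0$,
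where $\Phi_0=\gamma-\gamma_0$ is continuous and vanishes at infinity. For
$\varepsilon>0$ it follows that $\Phi_\varepsilon\to-\infty$ at all points of
$\rho=0$ outside the closed $\phi$-rods. At an end of a $\phi$-rod, including
infinity, the upper limit of $\Phi_\varepsilon$ is its value on that rod.

The supremum of $\Phi_\varepsilon$ is therefore its value on some $\phi$-rod,
and this can only be the upper one. Thus $\Phi_\varepsilon\le0$. Letting
$\varepsilon\to0$ gives $\gamma\le\gamma_0$ everywhere, and (\ref{strut})
follows. If equality holds on a finite $\phi$-rod, the statement in italics
shows that $\Phi_0\equiv0$. Then $W\equiv0$ by (\ref{sub}), and the solution is
static. This proves (A).

\medskip\noindent\emph{Balance.}
We return to the solutions of Sec.~III. Let $\kappa_i$ be the surface gravity
of the Killing vector $w_i$ on the $i$th ring, and let $\Delta\psi_i$ be the
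period on $I_i$. At either end of the horizon, the orbit metric is a smooth
positive multiple of $dx^2+dy^2$. This factor cancels in the product
$\kappa_i\Delta\psi$. Using $e^{-2T}=-\det G/(x^2y^2)$ and (\ref{corner}), we
find
\[
\Big(\frac{\kappa_i\Delta\psi}{2\pi}\Big)^2
=\lim\frac{G(w_i,w_i)\det G}{s_c^2}
=\tfrac14M_l'(c)(w_i,w_i)\,(\det M_l)'(c),
\]
where $(l,c)=(i,a_i)$ or $(i+1,b_i)$, and $\Delta\psi=\Delta\psi_l$. By
(\ref{chain}) the right side is $\Theta_i(c)/(4\ell_i^2)$ at both ends, where
\[
\Theta_i(k)=\Big(\frac{k-a_i}{k-b_i}\Big)^2
\big(w_i^TM_{i+1}(k)\,w_i\big)\det M_{i+1}(k).
\]
Thus $(\Delta\psi_i/\Delta\psi_{i+1})^2=\Theta_i(a_i)/\Theta_i(b_i)$. Since
$\Delta\psi_{N+1}=2\pi$, the solution is regular if and only if
\begin{equation}
\Theta_i(a_i)=\Theta_i(b_i)\qquad\text{for every ring } i.\label{balance}
\end{equation}

\emph{For any $z_0\ge a_1>\dots>a_N$ and all sufficiently small $\ell_i$, these
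equations have a solution with any prescribed signs of the ring angular
momenta.} To prove this, set $p_i=b_i-\ell_i\sigma_i^2$ and give $q_i/A'(p_i)$
the sign of $\sigma_i$. For each ring let $\sigma_i$ have the prescribed sign,
with $\frac12\le|\sigma_i|\le2$. In the Saturn case fix $\sigma_1$ arbitrarily.
All limits below are taken as $\max\ell_i\to0$, and are uniform in these
$\sigma_i$. We have
\[
\frac BA=\sum_i\frac{e_i}{k-p_i},\qquad
e_i=\ell_i\sigma_i\sqrt{2(1+\sigma_i^2)(z_0-p_i)}\;[1+o(1)].
\]
Hence $M\to M_\infty:=\diag(-1,2(z_0-k))$, locally uniformly away from the
$a_i$.

For a ring put $R_i=\sqrt{2(z_0-a_i)}$ and
$\beta_i=\sigma_i/\sqrt{1+\sigma_i^2}$. Evaluating $B/A$ at $b_i$ and $a_i$
shows that the kernel of $M(b_i)$ tends to the direction $(1,\beta_i/R_i)$,
and the polar direction at $a_i$ tends to $(1,-R_i\beta_i)$. Their pairing is
$1-\beta_i^2\ge\frac15$. By descending induction over the rings, $w_i$ and
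$v_i$ have these limiting directions, and $S_i\to1$ away from $a_i$. In
particular the data lie in $\mathcal P$, and $J_i$ has the sign of $\sigma_i$
by (\ref{Ji}).

Normalize $v_i\cdot w_i=1$ and write
$w_i^TM_{i+1}w_i=1/(a_i-k)+\chi(k)$, so that $\chi(b_i)=-1/\ell_i$. By Cauchy's
formula, the regular part of $M_{i+1}$ tends to $M_\infty$ on a fixed disk
around $a_i$. Therefore $\chi'(b_i)/\chi(b_i)\to2\sigma_i^2/R_i^2$. Also the
logarithmic derivative of
\[
\tau(k):=\frac{k-a_i}{k-b_i}\det M_{i+1}
=2(k-z_0)\prod_{l<i}\frac{k-b_l}{k-a_l}\prod_{l>i}\frac{k-a_l}{k-b_l}
\]
tends to $-2/R_i^2$ on $[b_i,a_i]$. We obtain
\[
\frac{\Theta_i(a_i)}{\Theta_i(b_i)}
=\frac{\tau(a_i)/\tau(b_i)}{1-\ell_i\,\chi'(b_i)/\chi(b_i)}
=1+\frac{2\ell_i}{R_i^2}\left[\sigma_i^2-1+o(1)\right].
\]
This is less than one on the face $|\sigma_i|=\frac12$ of the parameter box,
and greater than one on the face $|\sigma_i|=2$. By the Poincar\'e-Miranda
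theorem, all the equations (\ref{balance}) hold exactly at some point of the
box. This proves (C).

\medskip\noindent\emph{Known cases.}
For $N=1$ and $a_1=z_0$, the matrix (\ref{seed}) is the axis value of the
Myers-Perry metric, with mass parameter $2(z_0-p_1)$ and squared rotation
parameter $2(b_1-p_1)$. For $N=1$ and $a_1<z_0$ we find
\[
\Big(\frac{\Delta\psi_1}{2\pi}\Big)^2=\frac{(z_0-a_1)(z_0-p_1)}{(z_0-b_1)^2},
\]
and setting this equal to one gives the Emparan-Reall ring. By (B), the black
Saturns and di-rings are the solutions with $N=2$. The ring of Mishima and
Iguchi has the $\psi$-rod $(-\infty,-\lambda\sigma]$ and the horizon
$[-\sigma,\sigma]$. For it, (\ref{strut}) reads
$\Delta\phi\le2\pi\sqrt{(\lambda-1)/(\lambda+1)}$, which agrees with the
explicit period in \cite{MI}.

\section{Summary}

We have classified the asymptotically flat biaxisymmetric vacuum solutions with
one plane of rotation and finitely many nondegenerate horizons. The strut found
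in \cite{MI} is an instance of the sharp bound (\ref{strut}), and it cannot be
removed by adding further horizons or axes within this class. Apart from
Minkowski spacetime, the regular solutions are exactly the metrics
(\ref{seed})--(\ref{G}) whose parameters lie in $\mathcal P$ and satisfy
(\ref{balance}). They are smooth and stably causal outside the horizons. They
exist for every number $N$ of horizons, with or without a central sphere, and
$2N$ parameters can be prescribed freely in an open set.

Degenerate horizons are not covered. Nor is rotation in two planes, where the
splitting $\gamma=\alpha+\gamma_T$ is lost. In particular, our results do not
decide whether vacuum black lenses exist.

\begin{thebibliography}{99}
\bibitem{ER} R. Emparan and H. S. Reall, Phys. Rev. Lett. {\bf 88}, 101101
(2002), hep-th/0110260.
\bibitem{MP} R. C. Myers and M. J. Perry, Ann. Phys. {\bf 172}, 304 (1986).
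\bibitem{MI} T. Mishima and H. Iguchi, Phys. Rev. D {\bf 73}, 044030 (2006).
\bibitem{Fig} P. Figueras, \emph{A black ring with a rotating 2-sphere},
hep-th/0505244.
\bibitem{EF} H. Elvang and P. Figueras, \emph{Black Saturn}, hep-th/0701035.
\bibitem{IM} H. Iguchi and T. Mishima, Phys. Rev. D {\bf 75}, 064018 (2007).
\bibitem{EK} J. Evslin and C. Krishnan, \emph{The black di-ring: an inverse
scattering construction}, arXiv:0706.1231.
\bibitem{PS} A. A. Pomeransky and R. A. Sen'kov, \emph{Black ring with two
angular momenta}, hep-th/0612005.
\bibitem{Armas} J. Armas, \emph{Doubly-spinning black Saturns},
arXiv:2611.20701.
\bibitem{CES} P. T. Chru\'sciel, M. Eckstein and S. J. Szybka, \emph{On
smoothness of Black Saturns}, arXiv:1007.3668.
\bibitem{Sz} S. J. Szybka, \emph{Stable causality of Black Saturns},
arXiv:1102.3942.
\bibitem{EEF} H. Elvang, R. Emparan and P. Figueras, \emph{Phases of
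five-dimensional black holes}, hep-th/0702111.
\bibitem{HY} S. Hollands and S. Yazadjiev, Commun. Math. Phys. {\bf 283}, 749
(2008).
\bibitem{KWY} M. Khuri, G. Weinstein and S. Yamada, Commun. Partial Differ.
Equ. {\bf 43}, 1205 (2018).
\bibitem{LT} J. Lucietti and F. Tomlinson, \emph{Moduli space of stationary
vacuum black holes from integrability}, arXiv:2008.12761.
\bibitem{ST} J. Sakamoto and S. Tomizawa, \emph{Monodromy matrices from rod
data of five-dimensional vacuum black holes}, arXiv:2612.14969.
\bibitem{HKWX} Q. Han, M. Khuri, G. Weinstein and J. Xiong, \emph{Kerr black
hole uniqueness}, arXiv:2608.23325.
\bibitem{Weyl} R. Emparan and H. S. Reall, Phys. Rev. D {\bf 65}, 084025
(2002).
\bibitem{Har} T. Harmark, Phys. Rev. D {\bf 70}, 124002 (2004).
\bibitem{Mazur} P. O. Mazur, J. Phys. A {\bf 15}, 3173 (1982).
\bibitem{Mum} D. Mumford, \emph{Tata Lectures on Theta II} (Birkh\"auser,
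1984).
\bibitem{Ward} R. S. Ward, Gen. Relativ. Gravit. {\bf 15}, 105 (1983).
\bibitem{BM} P. Breitenlohner and D. Maison, Ann. Inst. H. Poincar\'e Phys.
Th\'eor. {\bf 46}, 215 (1987).
\bibitem{Loop} A. Pressley and G. Segal, \emph{Loop Groups} (Oxford University
Press, 1986).
\end{thebibliography}
\end{document}
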